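\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\ww}{\wedge}

\title[Godbillon-Vey classes of families]{A short proof of the invariance of
the Godbillon-Vey classes of a family of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick proved that a $1$-parameter family of codimension $q$ foliations has
Godbillon-Vey invariants in degrees $2q+1$ and $2q+2$. We give a short proof,
in which the independence of choices is a formal consequence of the closedness
of the defining forms.
\end{abstract}

\maketitle

In this paper we give a short proof of the main theorem of
Kotschick~\cite{K} on families of foliations. The proof is the same in all
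codimensions. It uses only linear algebra and the homotopy formula for
differential forms.

A smooth family $\FF_t$ of transversely oriented codimension $q$ foliations is
described by time-dependent forms $\al$ and $\bb$, of degrees $q$ and $1$, with
$d\al=\al\ww\bb$. Write a dot for the time derivative. The theorem says that
$$
\dot\bb\ww(d\bb)^q \qquad\text{and}\qquad \dot\bb\ww\bb\ww(d\bb)^q
$$
are closed, and that their classes $T(\FF_t)$ and $TGV(\FF_t)$ in the
cohomology of the ideal of $\FF_t$ do not depend on $\al$ and $\bb$. Moreover,
$TGV(\FF_t)$ is the product of $T(\FF_t)$ with the Reeb class, and $T(\FF_t)$
lifts a multiple of the time derivative of the Godbillon-Vey class. The
difficult part has been the independence of choices.

For $q=1$ the second form appears in Fuks's book~\cite{Fuks}, and
Lodder~\cite{L} checked the invariance of its class under changes of $\al$ and
$\bb$ given by time-independent functions. Kotschick~\cite{K} settled the
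general case. He varies $\al$ and $\bb$ separately, expands the resulting
forms, and finds primitives for suitable groups of terms. The classes have also
been placed in larger theories. Hoster~\cite{H} constructs secondary classes
for flags of foliations, which include the case of a family. Asuke
\cite{A1,A2,A3}, following Heitsch~\cite{He}, works with Bott connections and
their derivatives, and also covers infinitesimal deformations. Related
invariants of families of foliated bundles are due to Dupont and
Kamber~\cite{DK}.

Our observation is that no separate calculation is needed for the independence
of choices. Closedness comes from the identity $(d\bb)^{q+1}=0$ and its time
derivative, and so holds on every manifold. On the cylinder $M\times\R$, it
says that any two choices on $M$ give cohomologous forms.

The ingredients are classical. The identity $(d\bb)^{q+1}=0$ is a case of
Bott's vanishing theorem. Interpolating on a cylinder is the standard device of
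Chern-Weil theory, see~\cite{Bott}, and connections are interpolated in the
setting of families in~\cite{DK}. The factorisation through the Reeb class goes
back to Duminy, see~\cite{Ghys}, and the complex $\KK(\FF)$ below is familiar
from the work of Heitsch and Hurder~\cite{HH}. What is gained here is economy.
We apply the cylinder argument directly to the two forms above, and then need
neither the expansions of~\cite{K} nor connections, transgression formulas or
Weil algebras.

Section~\ref{s:GV} sets up the notation for a single foliation. In
Section~\ref{s:fam} we prove that the invariants of a family are well-defined,
and in Section~\ref{s:dec} we relate them to the Reeb class and to the
classical invariant. Together, Theorems~\ref{t:main} and~\ref{t:dec} contain
Theorems~4, 11 and~16 of~\cite{K}, in the numbering of the arXiv version.
Section~\ref{s:last} has some comments on the method.

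Everything is of class $C^\infty$, jointly in the point and the parameter. The
manifold $M$ need not be compact or orientable.

\section{The classical Godbillon-Vey invariant}\label{s:GV}

Let $\FF$ be a transversely oriented foliation of codimension $q\geq 1$ on $M$.
A defining form $\al$ is a $q$-form, positive on oriented transversals, which
is locally a product $\al_1\ww\dots\ww\al_q$ of independent $1$-forms
annihilating $T\FF$. Integrability provides a $1$-form $\bb$ with
\begin{equation}\label{eq:da}
d\al=\al\ww\bb \ .
\end{equation}

Let $\II(\FF)$ be the ideal of forms whose restrictions to the leaves vanish,
and let $\KK(\FF)\subset\II(\FF)$ be the ideal of forms that are divisible by
$\al$ at every point. The two agree if $q=1$. Both are preserved by $d$, the
first because $d$ commutes with restriction, and the second by~\eqref{eq:da}.

Complete the $\al_i$ to a local coframe. A form lies in $\II(\FF)$ exactly when
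each of its monomials contains some $\al_i$. It lies in $\KK(\FF)$ exactly when
each of its monomials contains all the $\al_i$. Hence $\II(\FF)$ is the kernel
of multiplication by $\al$, and
\begin{equation}\label{eq:ideal}
\II(\FF)^q\subset\KK(\FF) \ , \qquad \KK(\FF)\ww\II(\FF)=0 \ .
\end{equation}

Applying $d$ to~\eqref{eq:da} gives $\al\ww d\bb=0$, that is,
$d\bb\in\II(\FF)$. So $\bb\ww(d\bb)^q$ is closed by~\eqref{eq:ideal}. It
represents the Godbillon-Vey class $GV(\FF)$ of~\cite{GV}.

Let $(\al',\bb')$ be a second choice. Then $\al'=e^f\al$ for a function $f$,
and $d\al'=\al'\ww(\bb+dg)$ with $g=(-1)^qf$. Comparing this with
$d\al'=\al'\ww\bb'$, we get
\begin{equation}\label{eq:change}
\bb'=\bb+dg+\tau \qquad\text{with}\quad \tau\in\II(\FF) \ .
\end{equation}
Thus the \emph{Reeb class} $[\bb]$ is well-defined in the cohomology $H^*(\FF)$
of the quotient complex $\Omega^*(M)/\II(\FF)$.

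\section{The invariants of a family}\label{s:fam}

Now let $\FF_t$ be a smooth family of such foliations, with $\al$ and $\bb$
chosen smoothly in $t$. For two such choices, $g$ and $\tau$
in~\eqref{eq:change} are smooth in $t$ as well. Throughout, $t$ is only a
parameter, so $d$ never produces a term in $dt$.

\begin{thm}\label{t:main}
For every $t$, the forms $\dot\bb\ww(d\bb)^q$ and $\dot\bb\ww\bb\ww(d\bb)^q$
are closed and lie in $\KK(\FF_t)$. Their classes
$$
T(\FF_t)\in H^{2q+1}(\KK(\FF_t)) \ , \qquad
TGV(\FF_t)\in H^{2q+2}(\KK(\FF_t))
$$
do not depend on the choice of $\al$ and $\bb$. Consequently, neither do the
images of these classes in $H^*(\II(\FF_t))$ and in $H^*(M,\R)$.
\end{thm}
\begin{proof}
Write $\omega(\bb)$ for either of the two forms. By~\eqref{eq:ideal} we have
$(d\bb)^q\in\KK(\FF_t)$, so $\omega(\bb)\in\KK(\FF_t)$. Also
by~\eqref{eq:ideal}, the first of the identities
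\begin{equation}\label{eq:bott}
(d\bb)^{q+1}=0 \ , \qquad d\dot\bb\ww(d\bb)^q=0
\end{equation}
holds for all $t$. The second follows by differentiating it in $t$. Together
they give $d\omega(\bb)=0$. The only property of $\bb$ we have used is that
$d\bb\in\II(\FF_t)$ for all $t$.

Let $\bb'=\bb+dg+\tau$ be a second choice, as in~\eqref{eq:change}. Pull all
forms back to $M\times\R$, and call the new coordinate $s$. The foliations
$\FF_t\times\R$ defined there by $\al$ again have codimension $q$. Put
$$
B=\bb+d(sg)+s\tau \ .
$$
Then $dB=d\bb+d(s\tau)$ lies in $\II(\FF_t\times\R)$ for all $t$. By the first
paragraph, $\omega(B)$ is closed and divisible by $\al$.

Let $j_s(x)=(x,s)$. Since $j_0^*B=\bb$ and $j_1^*B=\bb'$ for all $t$, the
homotopy formula for the closed form $\omega(B)$ reads
\begin{equation}\label{eq:homotopy}
\omega(\bb')-\omega(\bb)
=d\int_0^1 j_s^*\bigl(i_{\partial/\partial s}\,\omega(B)\bigr)\,ds \ .
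\end{equation}
As $i_{\partial/\partial s}\al=0$, the integrand is divisible by $\al$. As
$\al$ does not depend on $s$, so is the integral. Hence $\omega(\bb)$ and
$\omega(\bb')$ are cohomologous in $\KK(\FF_t)$.
\end{proof}

We keep the names $T(\FF_t)$ and $TGV(\FF_t)$ for the images of the two
classes. The same proof, with $\omega(\bb)=\bb\ww(d\bb)^q$, shows that
$GV(\FF_t)$ is well-defined.

\begin{rem}\label{r:primitive}
The proof does not require evaluating the integral in~\eqref{eq:homotopy}, but
doing so explains the primitives found in~\cite{K}. Set
$\bb_s=\bb+s(dg+\tau)$. For $\omega(\bb)=\dot\bb\ww(d\bb)^q$ the integrand is
$$
\dot g\,(d\bb_s)^q-q\,\dot\bb_s\ww\tau\ww(d\bb_s)^{q-1} \ .
$$
If $q=1$ and $g=0$, it integrates to
$-\dot\bb\ww\tau-\frac12\dot\tau\ww\tau$, which is the primitive in the proof
of \cite[Theorem~11]{K}.
\end{rem}

\section{Factoring through the Reeb class}\label{s:dec}

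Because $\KK(\FF)\ww\II(\FF)=0$, the wedge product of a form in $\KK(\FF)$ with
an element of $\Omega^*(M)/\II(\FF)$ is a well-defined form in $\KK(\FF)$. This
product obeys the Leibniz rule, so it induces a pairing
\begin{equation}\label{eq:cup}
H^i(\KK(\FF))\times H^j(\FF)\longrightarrow H^{i+j}(\KK(\FF)) \ .
\end{equation}
For $q\geq2$ the wedge product does not descend in this way on all of
$\II(\FF)$, which is our reason for working in $\KK(\FF)$.

As in~\cite{K}, we write $\frac{d}{dt}GV(\FF_t)$ for the class of the time
derivative of the form $\bb\ww(d\bb)^q$.

\begin{thm}\label{t:dec}
The product~\eqref{eq:cup} of $T(\FF_t)$ with the Reeb class of $\FF_t$ is
$TGV(\FF_t)$. For all $q\geq1$, the equation
$$
T(\FF_t)=\frac{1}{q+1}\,\frac{d}{dt}GV(\FF_t)
$$
holds in $H^{2q+1}(M,\R)$. If $q\geq2$, its right-hand side is well-defined in
$H^{2q+1}(\II(\FF_t))$, and the equation holds there.
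\end{thm}
\begin{proof}
The product is represented by
$\dot\bb\ww(d\bb)^q\ww\bb=\dot\bb\ww\bb\ww(d\bb)^q$, which proves the first
claim. Next, the Leibniz rule gives
\begin{align*}
\frac{d}{dt}\bigl(\bb\ww(d\bb)^q\bigr)
&=\dot\bb\ww(d\bb)^q+q\,\bb\ww d\dot\bb\ww(d\bb)^{q-1}\\
&=(q+1)\,\dot\bb\ww(d\bb)^q+q\,d\bigl(\dot\bb\ww\bb\ww(d\bb)^{q-1}\bigr) \ ,
\end{align*}
as in~\cite{K}. This proves the equation in de Rham cohomology. If $q\geq2$,
then $\dot\bb\ww\bb\ww(d\bb)^{q-1}$ has a factor $d\bb$ and so lies in
$\II(\FF_t)$. The left-hand side is then a closed element of $\II(\FF_t)$
representing $(q+1)T(\FF_t)$, and this class is independent of choices by
Theorem~\ref{t:main}.
\end{proof}

\section{Final comments}\label{s:last}

In~\cite{K}, the cobordism invariance of $TGV(\FF_t)$ is deduced from
closedness and Stokes's theorem, after the class has been shown to be
well-defined. Our proof treats well-definedness itself as an instance of this
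invariance, for the product cobordism with different choices at its two ends.

The cylinder we use is not the one in the last section of~\cite{K} and
in~\cite{H}. There the extra coordinate is the time $t$, it is transverse to
the leaves, and the codimension rises to $q+1$. Our coordinate $s$ runs along
the leaves. The codimension stays equal to $q$, and this is why the
identities~\eqref{eq:bott} apply on the cylinder without change.

Finally, \eqref{eq:bott} also shortens the proof of the vanishing theorem for
isotopies, \cite[Theorem~17]{K}. Suppose that $\FF_t=\Phi_t^*\FF$ for a smooth
family of diffeomorphisms $\Phi_t$. By Theorem~\ref{t:main} we may obtain $\al$
and $\bb$ by pulling back a fixed choice for $\FF$. Then $\dot\bb=L_X\bb$ for a
time-dependent vector field $X$, and Cartan's formula gives
$$
\dot\bb\ww(d\bb)^q
=d\bigl(\bb(X)\,(d\bb)^q\bigr)+\frac{1}{q+1}\,i_X\bigl((d\bb)^{q+1}\bigr) \ .
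$$
The last term is zero, and $\bb(X)(d\bb)^q$ lies in $\KK(\FF_t)$. So $T(\FF_t)$
vanishes in $H^*(\KK(\FF_t))$, and by Theorem~\ref{t:dec} so does $TGV(\FF_t)$.

\end{document}
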